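# Dark state suppression and the brightest narrow fluorescent feature of a laser-driven atom with N lower levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a laser-driven atom with one decaying upper level, any number $N$ of lower levels, and any degree of interference between the decay channels. Its steady state is obtained in closed form. This gives a necessary and sufficient condition for the suppression of dark states, and shows how the suppression can be made complete. For small level splittings, the narrow feature in the resonance fluorescence is a sum of at most $N-1$ Lorentzians with explicit widths and weights. Finally, we prove that no such atom emits more than $I(1-\sqrt{2I/\gamma})^2\le\gamma/32$ photons per unit time into an inelastic line of vanishing width. Here $I$ is the total emission rate and $\gamma$ the decay rate. The limit is sharp, and every mixture of centered Lorentzians that respects it can be realized.

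## 1. Introduction

A Λ atom driven on two-photon resonance is normally pumped into a dark state [2]. If both transitions couple to the same vacuum modes, spontaneous decay creates a coherence between the lower levels and the dark state may disappear [3]. This effect has been examined in the pump-probe response [4], related to an equivalent V system [5], and reanalyzed in [6]. Evers, Bullock and Keitel [1] showed that it persists for weak driving and is accompanied by a very narrow fluorescence peak. For equal decay rates, equal Rabi frequencies and maximum interference, they gave approximate formulas for this peak and a detuning that enhances it.

Such peaks are a signature of electron shelving [7] and have been observed with a trapped ion [8]. Their intensity has been calculated for particular three-level schemes, either approximately or within a random telegraph model [7,9,10], and was optimized for one scheme in [9]. For atoms with more levels, the conditions for an exact dark state have been classified [11]. To our knowledge, these works leave open how much fluorescence survives close to a dark state in general, and how bright the narrow feature can be.

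In this paper we answer both questions for all atoms with a single decaying level. We first solve for the steady state exactly. We then derive the narrow feature for arbitrary $N$, including partial interference. Our main result is a sharp upper limit on its intensity, which assumes neither small splittings nor a telegraph model.

## 2. System under study

The atom has an upper level $|a\rangle$ and lower levels $|1\rangle,\dots,|N\rangle$. In the rotating frame, with $\hbar=1$,

$$H=-\Delta|a\rangle\langle a|+h+g\,(|a\rangle\langle B|+|B\rangle\langle a|),\qquad h=\sum_j\delta_j|j\rangle\langle j|,\qquad g|B\rangle=\sum_j\Omega_j|j\rangle .\tag{1}$$

The bright state $|B\rangle$ is normalized. We take the $\delta_j$ distinct and all $\Omega_j>0$. Any static Hamiltonian can be put in this form by diagonalizing its lower block, unless some lower state is exactly decoupled.

The upper level decays at the total rate $\gamma$ into a density matrix $\sigma$ of the lower levels:

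$$\dot\rho=\mathcal L\rho=\mathcal L_0\rho+\gamma\rho_{aa}\sigma,\qquad \mathcal L_0X=-i(KX-XK^\dagger),\qquad K=H-\tfrac{i\gamma}{2}|a\rangle\langle a| .\tag{2}$$

We write $\sigma=\sum_\mu|\ell_\mu\rangle\langle\ell_\mu|$ and define

$$L_\mu=\sqrt\gamma\,|\ell_\mu\rangle\langle a|,\qquad z=\Delta+i\gamma/2,\qquad x=|z|^2/g^2 .$$

The model of [1] has $N=2$, $\delta_{1,2}=\pm\delta$, $\gamma\sigma_{jj}=\gamma_j$ and $\gamma\sigma_{12}=p\sqrt{\gamma_1\gamma_2}$, where $p$ measures the interference. We call it symmetric if $\gamma_1=\gamma_2=\gamma/2$ and $\Omega_1=\Omega_2=\Omega$.

An eigenvector of $K$ with a real eigenvalue would have no $|a\rangle$ component. It would then be an eigenvector of $h$ orthogonal to $|B\rangle$, which is excluded. Hence $e^{-iKt}$ decays exponentially, and

$$R_s=(s-\mathcal L_0)^{-1}=\int_0^\infty e^{-st}e^{\mathcal L_0t}dt,\qquad Y_s=R_s\sigma$$

exist for $\operatorname{Re}s\ge0$.

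Every emission resets the atom to $\sigma$, so we use the waiting time description [12]. The probability of no further emission up to time $t$ is $\Psi(t)=\operatorname{Tr}e^{\mathcal L_0t}\sigma$. The waiting time has density $W=-\dot\Psi\le\gamma\Psi$ and mean $\tau=\operatorname{Tr}Y_0$. From $\operatorname{Tr}\mathcal L_0X=-\gamma X_{aa}$ we get

$$\gamma(R_sX)_{aa}=\operatorname{Tr}X-s\operatorname{Tr}R_sX,\qquad \hat W(s)=\gamma(Y_s)_{aa}=1-s\operatorname{Tr}Y_s,\tag{3}$$

where a hat denotes the Laplace transform.

An eigenvalue $s$ of $\mathcal L$ with $\operatorname{Re}s\ge0$ requires $\hat W(s)=1$, which holds only at $s=0$. The atom therefore relaxes to a unique steady state, from now on called $\rho$. This state and the total intensity are

$$\rho=Y_0/\tau,\qquad I=\gamma\rho_{aa}=1/\tau .$$

By the regression theorem, the field correlation function is $G(t)=\sum_\mu\operatorname{Tr}[L_\mu^\dagger e^{\mathcal Lt}(L_\mu\rho)]$. The elastic intensity is $I_{el}=\sum_\mu|\alpha_\mu|^2$ with $\alpha_\mu=\operatorname{Tr}L_\mu\rho$. The inelastic spectrum at $\nu=\omega-\omega_L$ is

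$$S(\nu)=\frac1\pi\operatorname{Re}\int_0^\infty e^{-i\nu t}\,[G(t)-I_{el}]\,dt\ \ge0,$$

and its integral is $I-I_{el}$. Since $\mathcal L-\mathcal L_0$ has rank one,

$$\hat G(s)=F(s)+\sum_\mu\frac{\operatorname{Tr}(L_\mu^\dagger Y_s)\;\gamma\,[R_s(L_\mu\rho)]_{aa}}{1-\hat W(s)},\qquad F(s)=\sum_\mu\operatorname{Tr}[L_\mu^\dagger R_s(L_\mu\rho)].\tag{4}$$

Using Eq. (3), this can also be written as

$$s\hat G(s)=sF(s)+\sum_\mu\frac{\operatorname{Tr}(L_\mu^\dagger Y_s)}{\operatorname{Tr}Y_s}\,\big[\alpha_\mu-s\operatorname{Tr}R_s(L_\mu\rho)\big].\tag{5}$$

## 3. Investigation of the steady state and the spectra

We begin with the steady state and the shape of the narrow feature. We then derive the limit on its intensity and show that the limit is reached.

### 3.1 Steady state and dark state suppression

For a lower-level vector $|\ell\rangle$, let $c_j=\langle j|\ell\rangle/\Omega_j$ and $c_{jk}=(c_j-c_k)/(\delta_j-\delta_k)$. Define a complex symmetric matrix $A$ by

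$$A_{aa}=0,\quad A_{aj}=\Omega_jc_j,\quad A_{jk}=\Omega_j\Omega_kc_{jk}\ \ (j\ne k),\quad A_{jj}=(z+\delta_j)c_j-\sum_{k\ne j}\Omega_k^2c_{jk}.\tag{6}$$

Then $A|a\rangle=|\ell\rangle$. Direct multiplication gives

$$(KA)_{aj}=\delta_j\Omega_jc_j=(KA)_{ja},\qquad (KA)_{jk}-(KA)_{kj}=(\delta_j-\delta_k)A_{jk}-\Omega_j\Omega_k(c_j-c_k)=0 .$$

Thus $K$, $A$ and $KA$ are all symmetric, so $A$ commutes with $K$. It follows that

$$\mathcal L_0(AA^\dagger)=-iA(K-K^\dagger)A^\dagger=-\gamma|\ell\rangle\langle\ell| .$$

Let $A_\mu$ be the matrix belonging to $|\ell_\mu\rangle$. We obtain $\gamma Y_0=\sum_\mu A_\mu A_\mu^\dagger$, and hence the exact steady state

$$\rho=\rho_{aa}\sum_\mu A_\mu A_\mu^\dagger,\qquad \frac1{\rho_{aa}}=2+M+\sum_{\mu,j}|(A_\mu)_{jj}|^2,\tag{7}$$

where

$$M=\sum_{j\ne k}\frac{\kappa_{jk}}{(\delta_j-\delta_k)^2},\qquad \kappa_{jk}=\sigma_{jj}\Omega_k^2+\sigma_{kk}\Omega_j^2-2\Omega_j\Omega_k\operatorname{Re}\sigma_{jk}\ge0 .$$

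Steady states of the factorized form $AA^\dagger$ are known from other driven models [13]. Equation (7) shows in particular that $I\le\gamma/2$.

Applying the Cauchy–Schwarz inequality to the sum in $A_{jj}$ gives

$$2+M\le\frac1{\rho_{aa}}\le2+\Big(1+\frac{2g^2}{\Omega_{\min}^2}\Big)M+\frac{2\max_j|z+\delta_j|^2}{\Omega_{\min}^2}.\tag{8}$$

Now let the $\delta_j$ tend to zero in any manner, at fixed $z$ and $\Omega_j$, and allow $\sigma$ to vary. By Eq. (8), *the intensity stays bounded away from zero if and only if $\kappa_{jk}=O\big((\delta_j-\delta_k)^2\big)$ for every pair of lower levels.*

Since $\sum_{j<k}\kappa_{jk}=g^2(1-\langle B|\sigma|B\rangle)$, a fixed $\sigma$ suppresses the dark states only if $\sigma=|B\rangle\langle B|$. We call this case maximum interference. It has $c_j=1/g$, so that

$$\frac1{\rho_{aa}}=2+\frac1{g^2}\sum_{j=1}^N|z+\delta_j|^2 .\tag{9}$$

For the Λ atom, the criterion requires both $1-p$ and $(\sqrt{\gamma_1}\,\Omega_2-\sqrt{\gamma_2}\,\Omega_1)^2$ to be $O(\delta^2)$. In the symmetric case Eq. (7) becomes

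$$\frac1{\rho_{aa}}=1+p+\frac{|z|^2+\delta^2}{\Omega^2}+(1-p)\frac{\Omega^2}{\delta^2},$$

which contains the results of [1] for $p=0$ and $p=1$.

### 3.2 Shape of the narrow feature

Let $h=\varepsilon h_0$ with $\varepsilon\to0$. Restrict $h_0$ to the lower states orthogonal to $|B\rangle$. Let $|D_k\rangle$ and $E_k$, $k=1,\dots,N-1$, be the real orthonormal eigenvectors and the eigenvalues of this restriction, and put $v_k=\langle D_k|h_0|B\rangle$. No eigenvector of $h_0$ is orthogonal to $|B\rangle$, so the $E_k$ are distinct and $v_k\neq0$.

By the criterion above, the fluorescence survives exactly when $1-\langle B|\sigma|B\rangle=O(\varepsilon^2)$. Up to the choice of a subsequence, the general case is therefore

$$\langle B|\ell_\mu\rangle\to b_\mu,\qquad \langle D_k|\ell_\mu\rangle/\varepsilon\to\xi_{\mu k},\qquad \sum_\mu|b_\mu|^2=1 .$$

We define

$$n_0=2+x,\qquad n_k=\sum_\mu\Big|\frac{g\,\xi_{\mu k}}{v_k}-\frac{b_\mu z}{g}\Big|^2,\qquad n=\sum_{k=0}^{N-1}n_k,\qquad r_k=\frac{\gamma v_k^2}{g^2},$$

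$$\Phi(u)=n_0+\sum_{k\ge1}\frac{n_kr_k}{u+r_k}.\tag{10}$$

We will show that $I\to\gamma/n$ and that, locally uniformly in $y$,

$$\varepsilon^2S(\varepsilon^2y)\to\frac1\pi\sum_m\frac{I_m\Gamma_m}{y^2+\Gamma_m^2},\qquad \Phi(-\Gamma_m)=0,\qquad I_m=\frac{\gamma x}{n\,\Gamma_m|\Phi'(-\Gamma_m)|}.\tag{11}$$

The feature thus consists of Lorentzians with half widths $\varepsilon^2\Gamma_m$. Together they carry the fraction

$$f=\frac n\gamma\sum_mI_m=\Big(1-\frac2{n_0}\Big)\Big(1-\frac{n_0}n\Big)\tag{12}$$

of the fluorescence.

To prove this, note that at $\varepsilon=0$ the operator $K$ vanishes on the $|D_k\rangle$. On $|a\rangle,|B\rangle$ it acts as

$$K_2=\begin{pmatrix}-z&g\\ g&0\end{pmatrix},\qquad K_2^{-1}|B\rangle=\frac1g|a\rangle+\frac z{g^2}|B\rangle .$$

The eigenvalue zero is semisimple and splits completely at first order. The slow eigenvalues and their eigenvectors are therefore analytic in $\varepsilon$ [14, Ch. II, §2.3]. Ordinary perturbation theory gives

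$$\lambda_k=\varepsilon E_k-\varepsilon^2\frac{v_k^2z}{g^2}+O(\varepsilon^3),\qquad |\psi_k\rangle=|D_k\rangle-\varepsilon v_kK_2^{-1}|B\rangle+\dots$$

The omitted terms are $O(\varepsilon)$ along the dark states and $O(\varepsilon^2)$ otherwise. In particular, $-2\operatorname{Im}\lambda_k=\varepsilon^2r_k+O(\varepsilon^3)$.

Because $K$ is symmetric, its left eigenvectors are the transposes of the right ones. Hence

$$e^{-iKt}|\ell_\mu\rangle=|\phi_\mu(t)\rangle+\varepsilon\sum_k\Big(\xi_{\mu k}-\frac{b_\mu v_kz}{g^2}+o(1)\Big)e^{-i\lambda_kt}|\psi_k\rangle .\tag{13}$$

The fast part obeys $\|\phi_\mu(t)\|\le Ce^{-ct}$ uniformly in $\varepsilon$, and it tends to $b_\mu e^{-iK_2t}|B\rangle$.

Let $r=\min_k r_k$ and $s=\varepsilon^2u$, with $u$ in a compact subset of $\operatorname{Re}u>-r/2$. We insert Eq. (13) into the integral for $Y_s$. There are four kinds of terms.

- The fast terms tend to the two-level result. By Eq. (6) with $N=1$, it equals $A_BA_B^\dagger/\gamma$ with $A_B=\begin{pmatrix}0&1\\1&z/g\end{pmatrix}$.
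- Products of a fast and a slow term are $O(\varepsilon)$.
- Products of two different slow terms are $O(\varepsilon)$, because their denominators $s+i(\lambda_k-\lambda_l^*)$ are of order $\varepsilon$.
- Each diagonal slow term tends to $n_kr_k|D_k\rangle\langle D_k|/[\gamma(u+r_k)]$.

Consequently, uniformly in $u$,

$$\operatorname{Tr}Y_s\to\frac{\Phi(u)}\gamma,\qquad \operatorname{Tr}(L_\mu^\dagger Y_s)\to\frac{b_\mu^*z}{g\sqrt\gamma}.$$

Setting $u=0$ gives $\tau\to n/\gamma$ and $\alpha_\mu\to\sqrt\gamma\,b_\mu z^*/(gn)$.

For small $\varepsilon$ we also have $\|e^{-iKt}\|\le Ce^{-\varepsilon^2rt/3}$. Together with Eq. (13), this gives $R_s(L_\mu\rho)=O(1/\varepsilon)$, so $sR_s(L_\mu\rho)\to0$. Since $\operatorname{Re}\Phi\ge n_0$ in the half plane considered, Eq. (5) yields

$$s\hat G(s)\to\frac{\gamma x}{n\,\Phi(u)}=\frac{\gamma x}{n^2}+\sum_m\frac{I_m\,u}{u+\Gamma_m}.\tag{14}$$

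The partial fraction expansion holds because $\Phi$ decreases between its poles on the real axis. It has one simple zero to the left of each pole and no other zeros.

The functions in Eq. (14) are analytic and converge locally uniformly. We may therefore subtract the value $I_{el}$ at $u=0$ and divide by $u$. The real part at $u=iy$ gives Eq. (11), and the limit $u\to\infty$ of the right-hand side of Eq. (14) gives Eq. (12).

For the symmetric Λ atom, $n_1=x+q$ with $q=(1-p)\Omega^2/\delta^2$. The half width and the relative intensity are then

$$\frac{\gamma\delta^2}{2\Omega^2}\,\frac{2+2x+q}{2+x}\qquad\text{and}\qquad f=\frac{x(x+q)}{(2+x)(2+2x+q)}.\tag{15}$$

At $q=0$ these are the quantities $\Gamma$ and $\pi\Gamma A$ of [1]. Note that the $\Gamma$ of [1], described there as a full width, is the half width.

Equation (10) also shows that maximum interference does not remove the trapping. It gives $n_k=x$ for every dark state, so that $I\to\gamma/(2+Nx)$. All $n_k$ vanish if the atom decays instead into

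$$|\ell\rangle\propto\Big(1+\frac{z\,h}{g^2}\Big)|B\rangle .\tag{16}$$

The intensity then tends to the two-level value $\gamma/(2+x)$, which is the largest possible limit because $n\ge n_0$. For weak driving this is $N$ times the intensity at maximum interference. In the Λ atom it is twice the intensity found in [1].

### 3.3 Upper limit on the intensity of narrow features

We now return to arbitrary $H$ and $\sigma$. A Lorentzian filter of half width $w$, centered at the laser frequency, transmits the inelastic intensity

$$J(w)=\int\frac{w^2}{w^2+\nu^2}\,S(\nu)\,d\nu=\operatorname{Re}\,w\hat G(w)-I_{el}.$$

We will show that, for every $N$, every $w>0$ and every $\nu\neq0$,

$$J(w)\le I\Big(1-\sqrt{2I/\gamma}\Big)^2+2\sqrt{wI}+3w,\tag{17}$$

$$\pi S(\nu)\le1+320\,\gamma^2\Big(\frac1I+\frac1{|\nu|}\Big)^2 .\tag{18}$$

The first inequality limits a narrow line at the laser frequency. The second excludes bright lines of vanishing width elsewhere.

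**The term without emissions.** We will repeatedly use

$$\gamma\int_0^\infty|\langle a|e^{-iKt}|\psi\rangle|^2dt=\|\psi\|^2,\qquad \|\rho|a\rangle\|^2\le\rho_{aa}.\tag{19}$$

The first term of Eq. (4) is

$$F(s)=\gamma\int_0^\infty e^{-st}\operatorname{Tr}(\sigma e^{-iKt})\,\langle a|\rho\,e^{iK^\dagger t}|a\rangle\,dt .$$

Since $|\operatorname{Tr}\sigma e^{-iKt}|^2\le\Psi(t)$, the Cauchy–Schwarz inequality gives

$$|F(s)|\le\sqrt{\gamma\tau\rho_{aa}}=1\qquad(\operatorname{Re}s\ge0).\tag{20}$$

**Splitting the steady state.** Put

$$\tau_w=\operatorname{Tr}Y_w,\qquad P=\tau_w/\tau,\qquad \rho'=Y_w/\tau_w,\qquad Z=Y_0-Y_w\ge0 .$$

Then $0<P<1$ and $\rho=P\rho'+Z/\tau$. Accordingly, the vector $\alpha=(\alpha_\mu)$ splits as $\alpha=P\beta+d$, with $\beta_\mu=\operatorname{Tr}L_\mu\rho'$ and $d_\mu=\operatorname{Tr}L_\mu Z/\tau$.

By Eq. (3), $\gamma Z_{aa}=w\tau_w$. Positivity of $Z$ therefore gives

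$$|d|^2\le\gamma Z_{aa}\operatorname{Tr}(\sigma Z)/\tau^2\le wP .$$

The remaining quantity in Eq. (5) is

$$\zeta_\mu=w\operatorname{Tr}R_w(L_\mu\rho)=\sqrt\gamma\,\langle a|\rho\,Q|\ell_\mu\rangle,\qquad Q=w\int_0^\infty e^{-wt}e^{iK^\dagger t}e^{-iKt}dt .$$

Here $0\le Q\le1$ and $\operatorname{Tr}\sigma Q=w\tau_w$, so that

$$|\zeta|^2\le\gamma\rho_{aa}\operatorname{Tr}\sigma Q^2\le wP .$$

Equations (5) and (20) now yield

$$\begin{aligned}J(w)&=w\operatorname{Re}F(w)+P(1-P)|\beta|^2+\operatorname{Re}\,\beta^*\!\cdot[(1-2P)d-\zeta]-|d|^2\\&\le w+P(1-P)|\beta|^2+2\sqrt{wP}\,|\beta| .\end{aligned}\tag{21}$$

**Bounding the dipole moment.** The Hamiltonian cannot change the purity of a state. This was used in [15] to constrain steady states, and we apply it here to $\rho'$.

By Eq. (3), $\mathcal L\rho'=w(\rho'-\sigma)$. Let $\eta=\rho'_{aa}$ and $T=\operatorname{Tr}\rho'\sigma$, and write $\rho'|a\rangle=\eta|a\rangle+|\chi\rangle$. Multiplying the equation by $\rho'$ and taking the trace gives

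$$\gamma\|\chi\|^2=\gamma\eta(T-\eta)+w\,(T-\operatorname{Tr}\rho'^2).$$

We have $T\le1-\eta$ and $T^2\le\operatorname{Tr}\rho'^2$. Moreover, $|\beta|^2=\gamma\langle\chi|\sigma|\chi\rangle\le\gamma\|\chi\|^2$. Therefore

$$|\beta|^2\le\gamma\eta(1-2\eta)+w/4 .\tag{22}$$

**Combining the estimates.** Let $\varphi(y)=y(1-\sqrt{2y})^2$. Its derivative satisfies

$$\varphi'(y)=(1-\sqrt{2y})(1-2\sqrt{2y})\ge-1/8 .$$

Equation (3) gives $P\eta=\rho_{aa}-wP/\gamma$. The inequality $P+2\eta\ge2\sqrt{2P\eta}$ gives $(1-P)(1-2\eta)\le(1-\sqrt{2P\eta})^2$. Hence Eq. (22) implies

$$P(1-P)|\beta|^2\le\gamma\varphi(P\eta)+\frac w{16}\le\gamma\varphi(\rho_{aa})+\frac{3w}{16}.$$

It also implies $P|\beta|^2\le I+w/4$, so the last term of Eq. (21) is at most $2\sqrt{wI}+w$. Adding the three contributions proves Eq. (17).

**Away from the laser frequency.** For $\nu\ne0$ we have $\pi S(\nu)=\operatorname{Re}\hat G(i\nu)$. We estimate the two factors in the numerator of Eq. (4) at $s=i\nu$.

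The positive matrix $X=e^{\mathcal L_0t}\sigma$ satisfies $\gamma\|X|a\rangle\|^2\le\Psi W$. Thus

$$\sum_\mu|\operatorname{Tr}L_\mu^\dagger Y_s|^2\le\gamma\|Y_s|a\rangle\|^2\le\Big(\int_0^\infty\sqrt{\Psi W}\,dt\Big)^2\le\tau .$$

Equation (19) and the Cauchy–Schwarz inequality give

$$\sum_\mu\big|\gamma[R_s(L_\mu\rho)]_{aa}\big|^2\le\gamma\rho_{aa}=1/\tau .$$

Together with Eq. (20), these bounds show that $\pi S(\nu)\le1+|1-\hat W(i\nu)|^{-1}$.

Now let $\theta=[8\gamma(\tau+1/|\nu|)]^{-1}$, which is at most $1/16$. The waiting time exceeds $4\tau$ with probability at most $1/4$. The times $t\le4\tau$ for which $\nu t$ lies within $\theta$ of a multiple of $2\pi$ form a set of length at most $\theta(4\tau/\pi+2/|\nu|)$. Since $W\le\gamma$, this set also has probability at most $1/4$. It follows that

$$1-\operatorname{Re}\hat W(i\nu)=\int_0^\infty(1-\cos\nu t)\,W\,dt\ge\tfrac12(1-\cos\theta)\ge\theta^2/5,$$

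which proves Eq. (18).

**Lines of vanishing width.** Take any sequence of atoms with the same $\gamma$ and with intensities tending to $I$. The number of levels may change along the sequence. For each atom choose a frequency interval, with lengths tending to zero. *Then*

$$\limsup\int_{\rm interval}S(\nu)\,d\nu\ \le\ I\Big(1-\sqrt{2I/\gamma}\Big)^2\ \le\ \frac\gamma{32}.\tag{23}$$

For $I=0$ this is trivial. For $I>0$ we may pass to a subsequence on which one of two cases holds.

- The intervals stay away from $\nu=0$. Then the integral tends to zero by Eq. (18).
- The intervals lie in $[-\nu_0,\nu_0]$ with $\nu_0\to0$. Then the integral is at most $(1+\nu_0/\gamma)\,J(\sqrt{\gamma\nu_0})$, and Eq. (17) applies.

The second inequality in Eq. (23) holds because the maximum of $\varphi$ on $[0,1/2]$ is $\varphi(1/8)=1/32$.

### 3.4 Reaching the limit

At fixed $n=\gamma/I$, Eq. (12) is largest for $n_0=\sqrt{2n}$. There $f=(1-\sqrt{2I/\gamma})^2$, which is equality in the first part of Eq. (23).

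The symmetric Λ atom meets this condition for $q=x^2/2$. As $x$ ranges over all positive values, $I$ covers the whole interval $(0,\gamma/2)$. The limit is therefore sharp at every intensity. Its absolute maximum is reached at $x=q=2$, that is, for

$$\Delta^2+\frac{\gamma^2}4=4\Omega^2,\qquad 1-p=\frac{2\delta^2}{\Omega^2}.$$

The table compares the intensities of the narrow feature in the limit of small splittings. The first two rows follow from Eq. (15) with $q=0$.

| Atom | Parameters | Narrow intensity |
|---|---|---|
| Λ, $p=1$ | detuning proposed in [1], $x=1$ | $\gamma/48$ |
| Λ, $p=1$ | best detuning, $x=(1+\sqrt{17})/2$ | $\approx\gamma/35.3$ |
| Λ, $p=1-2\delta^2/\Omega^2$ | $x=2$ | $\gamma/32$ |
| $N=3$, maximum interference | $x=2$ | $\gamma/32$ |

At maximum interference $n=2+Nx$, so the limit is met for $x=2(N-2)$. This is impossible for $N=2$. For $N\ge3$ it gives $f=[(N-2)/(N-1)]^2$, whereas $f<1/2$ for the Λ atom with $p=1$.

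The shape of the feature can be prescribed as well. *Let $0<I<\gamma/2$, and let $N-1$ distinct widths $\Gamma_m>0$ and weights $I_m>0$ be given, with $\sum_mI_m\le I(1-\sqrt{2I/\gamma})^2$. Then some atom with $N$ lower levels has exactly these values in Eq. (11).*

To see this, put $n=\gamma/I$. By continuity we can choose $n_0\in(2,n)$ such that Eq. (12) holds. This fixes $x$, and hence $g$ for any given $\Delta$.

Denote the right-hand side of Eq. (14) by $\Theta(u)$. It increases between its poles and is positive at $u=0$. It therefore has $N-1$ simple zeros $-r_k<0$, at which $\Theta'>0$. Also $\Theta(\infty)=\gamma x/(nn_0)$. Hence $\gamma x/(n\Theta)$ has the form of Eq. (10), with all $n_k>0$ and $\sum_{k\ge0}n_k=n$.

These values are realized by any distinct $E_k$ and a single decay vector with

$$b=1,\qquad v_k=g\sqrt{r_k/\gamma},\qquad \xi_k=\frac{v_k}g\Big(\frac zg+\sqrt{n_k}\Big).$$

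The matrix $h_0$ built from the $E_k$ and $v_k$ has no eigenvector orthogonal to $|B\rangle$. It thus satisfies the assumptions of Section 2.

## 4. Physical interpretation

For small splittings the atom alternates between a bright phase and $N-1$ dark phases. This is the telegraph picture of [7,9], and an instance of metastability in open quantum systems [16]. Per emitted photon, the atom spends the mean time $n_0/\gamma$ in the bright phase and $n_k/\gamma$ in $|D_k\rangle$. It leaves $|D_k\rangle$ at the rate $\varepsilon^2r_k$. The widths $\varepsilon^2\Gamma_m$ are the relaxation rates of this switching process.

Two paths lead into each dark phase, as Eq. (13) shows. The atom may decay directly into $|D_k\rangle$, or it may decay into $|B\rangle$ and be transferred by the level splitting. Maximum interference closes only the first path. The rates of entering and leaving are then both proportional to $v_k^2$, so each dark state takes the same share of time, however weakly it is coupled. A similar independence of the coupling is known for quantum return times [17]. With the choice of Eq. (16) the two paths cancel each other, and the trapping disappears.

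The two factors in Eq. (12) explain the limit on the intensity. The first is the coherent fraction of the light in the bright phase. The second is the fraction of time spent in the dark. Both can approach one only if the atom becomes dim.

Within a two-level telegraph model, $\gamma/32$ is simply the largest coherent intensity $\gamma/8$ times the largest variance $1/4$ of an on–off signal. Section 3.3 shows that additional levels, coherences between them and non-exponential dark periods cannot improve on this value.

## 5. Discussion and conclusion

We have obtained the exact steady state of an atom with one decaying level and arbitrarily many lower levels, together with the exact condition for dark state suppression. The approximate peak formulas of [1] are a special case of Eq. (11), which covers any number of levels, unequal couplings and partial interference. The intensity of a narrow inelastic line obeys the sharp limit of Eq. (23). Reaching its maximum gives 50% more light in the line than the parameters proposed in [1].

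Equations (7), (17) and (18) hold for all parameters, while the line shape (11) is a limit of small splittings at fixed $N$. Throughout, the Hamiltonian is static in the rotating frame and the decay of $|a\rangle$ is the only dissipation. Laser noise and relaxation among the lower levels are not included.

We have treated $\sigma$ as a free parameter, and a given atom will restrict its values. The optimum with $N=3$, however, does not need parallel dipole moments. As in the equivalence of [5], it can be read in the basis $|B\rangle,|D_1\rangle,|D_2\rangle$. It then describes an ordinary two-level atom whose ground state is coupled coherently and weakly to two long-lived levels.
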